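\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\bfG}{\mathbf G}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfU}{\mathbf U}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fq}{\mathfrak q}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\bA{\mathbb A}
\newcommand\CF{\mathcal F}
\newcommand\uni{\mathrm{uni}}
\newcommand\sub{\subseteq}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\M{M}
\DeclareMathOperator\U{U}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\disc{disc}

\numberwithin{equation}{section}
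\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Duality for conjugacy classes in Sylow $p$-subgroups of finite
reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite reductive group in characteristic $p$. We prove that the
Sylow $p$-subgroups of $G$ and of its dual group have the same number of
conjugacy classes. The essential case is that of $\Sp_{2n}(q)$ and
$\SO_{2n+1}(q)$, where the equality had been observed by computer in small
rank. We also prove a parabolic version, and express the number of conjugacy
classes of the unitriangular group as an average of class numbers of surface
singularities. The proofs rest on a mass formula for characteristic
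polynomials over two-dimensional regular local rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite reductive group defined over the field $\FF_q$ of
characteristic $p$, and let $U$ be a Sylow $p$-subgroup of $G$. The study of
the number $k(U)$ of conjugacy classes of $U$ goes back to G.~Higman
\cite{higman} and the conjecture that, for $G=\GL_n(q)$, this number is a
polynomial in $q$. I.~Pak and A.~Soffer \cite{PS} confirmed the conjecture for
$n\le 16$ and gave reasons to doubt it in general. S.~M.~Goodwin and
G.~R\"ohrle \cite{GR} proved polynomiality for the unipotent radicals of
stabilizers of flags of length at most $5$, and discussed the obstacles to
treating other reductive groups; see \cite{HY} for recent work on maximal
parabolic subgroups of classical groups. For Chevalley groups in good
characteristic, $k(U)$ was computed up to rank $5$ in \cite{GRcalc}, and up to
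rank $8$, apart from $E_8$, in \cite{GMR1} and \cite{GMR2}.

These computations revealed a coincidence. Goodwin and R\"ohrle
\cite{GRcalc} obtained the same polynomials in types $B_n$ and $C_n$, and
suggested that the duality of the root systems is responsible. This leads to
the following question, which to our knowledge has been answered only within
the range of the computations.

\begin{ques}\label{Q:dual}
Let $G^\vee$ be the dual group of $G$, and let $U^\vee$ be a Sylow
$p$-subgroup of $G^\vee$. Is $k(U)=k(U^\vee)$?
\end{ques}

Our main result answers it in every rank and characteristic.

\begin{thm}\label{thm:main}
For every finite reductive group $G$ we have $k(U)=k(U^\vee)$. In particular,
for all $n$ and $q$, the Sylow $p$-subgroups of $\Sp_{2n}(q)$ and of
$\SO_{2n+1}(q)$ have the same number of conjugacy classes.
\end{thm}

Thus the analogues of Higman's conjecture in types $B_n$ and $C_n$ are
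equivalent, for each $n$. The content of the theorem lies in the case of odd
$q$. There the two Sylow subgroups have different numbers of characters of a
given degree already for $n=3$, see Remark \ref{R:sharp}, and no
parametrization of their classes is available for general $n$. Our proof
compares the two numbers without determining either.

We deduce Theorem \ref{thm:main} from a statement about all parabolic
subgroups. We write $k(H,Y)$ for the number of orbits of a group $H$ on a set
$Y$, and $P_\uni$ for the set of unipotent elements of $P$. Recall that the
\emph{modality} of an action of an algebraic group is the largest number of
parameters on which a family of orbits depends.

\begin{thm}\label{thm:par}
Let $q$ be odd and let $G$ be $\Sp_{2n}(q)$ or $\SO_{2n+1}(q)$. Let $P$ be the
stabilizer in $G$ of a totally isotropic flag whose successive quotients have
dimensions $n_1,\dots,n_s$. Let $\p$ be the Lie algebra of $P$ and let
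$U=O_p(P)$. Then $k(U,P_\uni)$ and $k(U,\p)$ depend neither on the choice of
$G$ nor on the order of $n_1,\dots,n_s$. Over an algebraically closed field of
characteristic not $2$, the same holds for the modality of the parabolic
subgroup on the Lie algebra of its unipotent radical.
\end{thm}

The proof begins with a translation of the problem. We show in Proposition
\ref{prop:cusp} that these orbit numbers can be read off from the distribution
of the characteristic polynomial of a random element of the Lie algebra of $G$
over the ring $\FF_q[[t^2,t^3]]$ of a cusp. This ring is a quotient of
$\FF_q[[a,b]]$, and the key point is that the distribution can be computed
over any complete regular local ring of dimension two with finite residue
field of odd order. Its density is given by the order of a class group of the
ring defined by the characteristic polynomial (Theorem \ref{thm:mass}). A
comparison of class groups then gives the following result.

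\begin{thm}\label{thm:equi}
Let $A$ be a finite commutative local ring of odd order whose maximal ideal
can be generated by two elements. Let $f\in A[Z]$ be monic of degree $n$. Then
the number of elements of $\mathfrak{sp}_{2n}(A)$ with characteristic
polynomial $f(z^2)$ equals the number of elements of
$\mathfrak{so}_{2n+1}(A)$ with characteristic polynomial $zf(z^2)$.
\end{thm}

We now indicate the closest earlier work. For quotients of the ring of
integers of a local field, Theorem \ref{thm:equi} amounts, by Weyl's
integration formula, to the non-standard fundamental lemma for $B_n$ and
$C_n$. This was formulated by J.-L.~Waldspurger \cite{Wa} and proved, in large
residue characteristic, by B.~C.~Ng\^o \cite{Ngo}. It does not cover the
singular ring that we need, and we do not use it. The idea of adding a
parameter, so that only generic spectral covers contribute, is inspired by the
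work of M.~Groechenig, D.~Wyss and P.~Ziegler \cite{GWZ} on Hitchin systems.
The passage from matrices to ideal classes goes back to \cite{LM}, and Section
\ref{sec:compare} is a local arithmetic counterpart of N.~Hitchin's comparison
of Prym varieties in \cite{Hitchin}.

The method also gives an exact formula for the number in Higman's conjecture.
Let $R=\FF_q[[a,b]]$. For a monic $f\in R[z]$ of degree $n$, let
$\tilde f\in\FF_q[[t]][z]$ be obtained by setting $(a,b)=(t^2,t^3)$. Let
$\mathcal S$ be the set of those $f$ for which $\tilde f$ has $n$ distinct
roots in $t\FF_q[[t]]$. For $f\in\mathcal S$, let $h(f)$ be the order of the
Picard group of the punctured spectrum of $R[z]/(f)$. When this surface
singularity is isolated, $h(f)$ is the order of its divisor class group.

\begin{thm}\label{thm:gl}
For all $n$ and $q$, the unitriangular group $\U_n(q)$ satisfies
\[
k(\U_n(q))=n!\,q\,(q-1)^{n-1}\int_{\mathcal S}
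\frac{h(f)}{|\disc\tilde f|^{1/2}}\,df,
\]
where $|t|=q^{-1}$ and $df$ is the Haar probability measure on the
coefficients of $f$.
\end{thm}

Our argument does not produce a bijection between the classes of $U$ and
$U^\vee$, and it does not address polynomiality. It would be interesting to
have such a bijection, and to extend Theorem \ref{thm:par} to type $F_4$.

\section{Translation to characteristic polynomials}\label{sec:translation}

In this section we express the number of commuting pairs in a parabolic
subalgebra as an integral over characteristic polynomials. We assume that $q$
is odd until Section \ref{sec:proof}. Unless stated otherwise, compact groups
and their cosets carry the Haar probability measure.

Let $\bfG$ be one of the split groups $\Sp_{2n}$ and $\SO_{2n+1}$ over
$\ZZ[1/2]$, and let $N=2n$ or $2n+1$ accordingly. Let $y\mapsto y^*$ be the
adjoint involution on $\M_N$. The Lie algebra of $\bfG$ is
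$\g=\{y\mid y^*=-y\}$. The trace form is perfect on $\g$, because $\g$ is an
orthogonal direct summand of $\M_N$. For a commutative $\ZZ[1/2]$-algebra $A$,
let $\fc(A)$ be the set of polynomials $f=Z^n+c_1Z^{n-1}+\dots+c_n$ over $A$,
which we identify with $A^n$. The characteristic polynomial of $y\in\g(A)$ is
$f(z^2)$, respectively $zf(z^2)$, for a unique $f\in\fc(A)$, and we put
$\chi(y)=f$. If $A$ is profinite, we write $\mu_A$ for the image under $\chi$
of the Haar measure on $\g(A)$.

We make frequent use of the Cayley transform $\kappa(x)=(1+x)(1-x)^{-1}$. Let
$D$ be a $\ZZ[1/2]$-algebra with involution, and let $J$ be a $*$-stable ideal
in its Jacobson radical. Then $\kappa$ maps $J^-=\{x\in J\mid x^*=-x\}$
bijectively onto $\{g\in1+J\mid gg^*=1\}$. The elements $x$ and $\kappa(x)$
have the same centralizer. Moreover, $\kappa$ and its inverse preserve
congruences modulo any ideal, since
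$\kappa(x)-\kappa(x')=2(1-x)^{-1}(x-x')(1-x')^{-1}$.

\smallskip

Let $\bfP$ be the stabilizer of the standard isotropic flag $\sigma_0$ with
successive quotients of dimensions $n_1,\dots,n_s$. Let $\bfU$ be its unipotent
radical, with opposite $\bfU^-$, and let $\p$ and $\fu$ be the Lie algebras of
$\bfP$ and $\bfU$. Let $\CF=\bfG/\bfP$. For $y\in\g(A)$ we write $\CF^y(A)$ for
the set of $y$-stable flags in $\CF(A)$. We denote the parabolic subalgebra
attached to a flag $\sigma$ by $\p_\sigma$, and its nilradical by
$\fu_\sigma$.

Put $\fo=\FF_q[[t]]$ and $F=\FF_q((t))$, with $|t|=q^{-1}$. We define a
function $\Phi$ on $\fc(\fo)$ as follows. If $f(z^2)$ has a repeated root, then
$\Phi(f)=0$. Otherwise, consider the tuples $(g_1,\dots,g_s)$ of monic
polynomials in $F[z]$ such that $\deg g_i=n_i$ and $\prod_i g_i(z)g_i(-z)$
divides $f(z^2)$. For such a tuple, list the roots of $f(z^2)$ as
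$\pm\xi_1,\dots,\pm\xi_n$, where $\xi=(\xi_1,\dots,\xi_n)$ begins with the
roots of $g_1$, continues with those of $g_2$, and so on. Set
\begin{equation}\label{e:Phi}
\Phi(f)=\sum_{(g_1,\dots,g_s)}\ \prod_{\alpha}|\alpha(\xi)|^{-1},
\end{equation}
where $\alpha$ runs over the roots of $\fu$, viewed as linear forms in the
usual coordinates.

The roots of $B_n$ and $C_n$ agree up to factors of $2$, and $|2|=1$. Also, the
roots of $\fu$ are, up to sign, the roots outside the Levi subalgebra. Hence
\emph{$\Phi$ depends neither on the choice of $\bfG$ nor on the order of
$n_1,\dots,n_s$}.

The next lemma is a non-archimedean Kac--Rice formula, cf.\ \cite{Evans}.

\begin{lem}\label{L:rice}
Let $y_0\in\g(\FF_q)$. The average of $\Phi(\chi(y))$ over
$y\in y_0+t^2\g(\fo)$ is equal to $|\CF^{y_0}(\fo/t^2\fo)|$.
\end{lem}

\begin{proof}
For $\sigma\in\CF^y(\fo)$, let $d(y,\sigma)$ be the determinant of $\ad y$ on
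$\g(\fo)/\p_\sigma$. For almost all $y$ the characteristic polynomial has
distinct roots. The $y$-stable subspaces of $F^N$ are then the kernels of
$g(y)$, for $g\in F[z]$ a monic divisor of that polynomial. Such a subspace is
totally isotropic exactly when $g(z)$ and $g(-z)$ are coprime. As
$\CF(\fo)=\CF(F)$, we obtain
\[
\Phi(\chi(y))=\sum_{\sigma\in\CF^y(\fo)}|d(y,\sigma)|^{-1}.
\]
We split this sum according to the image $\tau\in\CF^{y_0}(\fo/t^2\fo)$ of
$\sigma$, and show that each $\tau$ contributes $1$ to the average.

After conjugating by an element of $\bfG(\fo)$, we may assume that $\tau$ is
the reduction of $\sigma_0$, and that we average over a coset
$y_1+t^2\g(\fo)$ with $y_1\in\p(\fo)$. The lifts of $\tau$ are the distinct
flags $u\sigma_0$, for $u$ in the kernel $\bfU^-_2$ of
$\bfU^-(\fo)\to\bfU^-(\fo/t^2\fo)$. So the relevant pairs $(y,\sigma)$ with a
given $y$ correspond to the preimages of $y$ under the map
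\[
\bfU^-_2\times(y_1+t^2\p(\fo))\to y_1+t^2\g(\fo),\qquad (u,w)\mapsto uwu^{-1}.
\]
Normalize measures so that $\bfU^-(\fo)$, $\p(\fo)$ and $\g(\fo)$ have volume
$1$. Then source and target have the same volume. At $(1,w)$ the differential
is $(x,x')\mapsto[x,w]+x'$. By equivariance, the Jacobian at any $(u,w)$
therefore has absolute value $|d(uwu^{-1},u\sigma_0)|$, and this is non-zero
almost everywhere. The change of variables formula \cite[\S 7.4]{Igusa} shows
that the integral over the target of the sum of $|d(y,\sigma)|^{-1}$ over the
preimages is the volume of the source. This proves the lemma.
\end{proof}

Let $\Lambda=\FF_q[[t^2,t^3]]=\FF_q+t^2\fo$. For $\varphi\in\fc(\FF_q)$ we
define
\[
c(\bfP,\varphi)=|\{(x,y)\in\fu(\FF_q)\times\p(\FF_q)\mid [x,y]=0,\
\chi(y)=\varphi\}|.
\]

\begin{prop}\label{prop:cusp}
We have
\[
c(\bfP,\varphi)=\frac{|\g(\FF_q)|}{|\CF(\FF_q)|}
\int_{f\in\fc(\Lambda),\ f\equiv\varphi \bmod t}\Phi(f)\,d\mu_\Lambda(f).
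\]
\end{prop}

\begin{proof}
Let $y_0\in\g(\FF_q)$ and $\sigma\in\CF^{y_0}(\FF_q)$. The lifts of $\sigma$ to
$\CF(\fo/t^2\fo)$ form the tangent space $\g(\FF_q)/\p_\sigma$, and the
$y_0$-stable lifts form the kernel of $\ad y_0$ on this space. The trace form
identifies the tangent space with the dual of $\fu_\sigma$, so this kernel has
the same order as the centralizer of $y_0$ in $\fu_\sigma$. As $\bfG(\FF_q)$ is
transitive on $\CF(\FF_q)$, it follows that
\[
\sum_{\chi(y_0)=\varphi}|\CF^{y_0}(\fo/t^2\fo)|=|\CF(\FF_q)|\,c(\bfP,\varphi).
\]
Now apply Lemma \ref{L:rice}, noting that $\g(\Lambda)$ is the disjoint union
of the cosets $y_0+t^2\g(\fo)$.
\end{proof}

\section{A mass formula in dimension two}\label{sec:mass}

In this section and the next, $R$ is a complete regular local ring of dimension
two, with maximal ideal $\m$ and residue field $\FF_q$. Our aim is to determine
$\mu_R$. We put $R_m=R/\m^m$ and $X=\Spec R\setminus\{\m\}$. Recall that
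finitely generated reflexive $R$-modules are free, so that restriction is an
equivalence from free $R$-modules of finite rank to vector bundles on $X$. We
refer to \cite{BH} for the commutative algebra that we use.

For $f\in\fc(R)$ we define
\[
E_f=R[z]/(f(z^2))\quad\text{and}\quad E'_f=R[z]/(zf(z^2)).
\]
Let $E$ be either of these rings, with the involution $e\mapsto e^*$ given by
$z\mapsto-z$. In both cases $E^-$ has the $R$-basis $z,z^3,\dots,z^{2n-1}$. We
put
\[
\Gamma(E)=\{e\in E\mid ee^*=1\},\qquad \Gamma_1(E)=\kappa(\m E^-),\qquad
\nu(E)=|\Gamma(E):\Gamma_1(E)|.
\]
A \emph{Hermitian line bundle} for $E$ is an invertible sheaf on the preimage
of $X$ in $\Spec E$, together with a perfect Hermitian form. The isomorphism
classes form an abelian group $\Cl(E)$ under the tensor product; the inverse
of a bundle is its conjugate.

Let $\lambda:E\to R$ take the coefficient of $z^{N-1}$, where $N$ is the rank
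of $E$. The pairing $\lambda(ee')$ is perfect, so that $E\cong\Hom_R(E,R)$.
Therefore, for every $E$-module $V$,
\begin{equation}\label{e:dual}
\Ext^i_E(V,E)\cong\Ext^i_R(V,R)\quad\text{for all } i\ge0,
\end{equation}
where for $i=0$ the isomorphism is composition with $\lambda$. By taking global
sections, we may thus regard a Hermitian line bundle as a pair $(V,h)$. Here
$V$ is an $E$-module that is free of finite rank over $R$, with
$V_\fq\cong E_\fq$ for all $\fq\in X$, and $h:V\times V\to E$ is a perfect
Hermitian form.

For the rest of this section, let $E=E_f$ and $\epsilon=1$ if
$\bfG=\Sp_{2n}$, and let $E=E'_f$ and $\epsilon=2$ if $\bfG=\SO_{2n+1}$.

\begin{thm}\label{thm:mass}
The measure $\mu_R$ is absolutely continuous with respect to the Haar measure
on $\fc(R)$, with density
\[
f\mapsto\frac{|\bfG(\FF_q)|}{|\g(\FF_q)|}\cdot\frac{q^n\,|\Cl(E)|}{\nu(E)}.
\]
In particular, $\Cl(E)$ is finite for almost all $f$.
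\end{thm}

The proof requires four lemmas. A matrix over a field is \emph{cyclic} if it
has a cyclic vector. We call $y\in\g(R)$ \emph{regular} if it is cyclic over
the residue field of every $\fq\in X$. Equivalently, the ideal $I(y)$ generated
by the maximal minors of the $N^2\times N$ matrix with columns
$1,y,\dots,y^{N-1}$ contains a power of $\m$. The first lemma is a local form
of the sieve in \cite{Ekedahl} and \cite{Poonen}.

\begin{lem}\label{L:generic}
Almost every $y\in\g(R)$ is regular.
\end{lem}

\begin{proof}
Over an algebraically closed field of characteristic not $2$, each fibre of
$\chi$ is a finite union of orbits, and a non-cyclic element has a centralizer
of dimension greater than $n$. These facts follow from the Jordan decomposition
and \cite[\S\S 1, 3]{Jantzen}. Non-cyclic elements occur only over the
hypersurface where $f(z^2)$ has a repeated root, so they form a closed subset
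of codimension at least $2$.

It therefore suffices to prove the following. If $T\sub\bA^l_R$ is closed of
codimension at least $2$, then for almost all $y\in R^l$ the section
$y:\Spec R\to\bA^l_R$ maps $X$ into the complement of $T$. This condition on
$y$ is open, by Nakayama's lemma. We use induction on $l$, the case $l=0$ being
clear.

Consider the projection to $\bA^{l-1}_R$. The image of $T$ misses the generic
point, so some non-zero polynomial $D$ vanishes on it. The points whose whole
fibre lies in $T$ form a closed set $T'$ of codimension at least $2$. For
almost all $y'\in R^{l-1}$ we have $D(y')\ne0$ and, by induction,
$y'(X)\cap T'=\emptyset$. Fix such a $y'$. Only the finitely many $\fq\in X$
containing $D(y')$ can be mapped into $T$ by a section $(y',y_l)$, and for each
of them the fibre of $T$ over $y'(\fq)$ is finite. So the bad values of $y_l$
lie in finitely many cosets of primes $\fq\ne\m$. These primes have infinite
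index, so the cosets have measure zero. Fubini's theorem completes the proof.
\end{proof}

\begin{lem}\label{L:orbits}
Let $f\in\fc(R)$.
\begin{itemize}
\item[(i)] The number of $\bfG(R)$-orbits of regular elements in
$\chi^{-1}(f)$ is $|\Cl(E)|/\epsilon$, possibly infinite.
\item[(ii)] If $y\in\chi^{-1}(f)$ is regular, then its centralizer in
$\M_N(R)$ is $R[y]\cong E$. Further, $C_{\g(R)}(y)=E^-$, and $C_{\bfG(R)}(y)$
is a subgroup of index $\epsilon$ in $\Gamma(E)$ that contains $\Gamma_1(E)$.
\end{itemize}
\end{lem}

\begin{proof}
A matrix $y\in\chi^{-1}(f)$ makes $V=R^N$ into an $E$-module. By Nakayama's
lemma, $y$ is regular if and only if $V_\fq\cong E_\fq$ for all $\fq\in X$. We
have $\lambda(e^*)=(-1)^{N-1}\lambda(e)$. So by \eqref{e:dual}, the map
$h\mapsto\lambda\circ h$ is a bijection from the perfect Hermitian forms on $V$
to the perfect $(-1)^{N-1}$-symmetric $R$-bilinear forms for which $z$ is
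skew-adjoint. Hence $\Cl(E)$ classifies free modules of rank $N$ with a perfect
$(-1)^{N-1}$-symmetric form and a regular skew-adjoint operator with the given
characteristic polynomial.

All perfect alternating forms of rank $2n$ over $R$ are isometric, which proves
(i) for $\Sp_{2n}$. The perfect symmetric forms of rank $2n+1$ fall into two
isometry classes, and these are interchanged on multiplying the form by a
non-square unit. So half of $\Cl(E)$ belongs to the standard form. As the
orthogonal group is $\SO_{2n+1}(R)\times\{\pm1\}$, we get (i) for
$\SO_{2n+1}$.

The natural map from $E$ to the centralizer of $y$ in $\M_N(R)$ is a map of
reflexive modules. It is an isomorphism over $X$, and so it is an isomorphism.
It respects the involutions, and (ii) follows. For $\SO_{2n+1}$ we use here
that $-1\in\Gamma(E)$ has determinant $-1$, while isometries congruent to $1$
modulo $\m$ have determinant $1$.
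\end{proof}

For $y\in\g(R)$ we write $L_y\sub\fc(R)$ for the image of $\g(R)$ under the
differential $d\chi_y$. The next lemma is the main place where we use that $R$
has dimension two.

\begin{lem}\label{L:jac}
Let $y\in\chi^{-1}(f)$ be regular. Then $L_y$ has finite index in $\fc(R)$, and
for all sufficiently large $m$ we have
\[
|\fc(R):\m^mL_y|=|C_{\g(R_m)}(y)|
=\frac{\epsilon q^n}{\nu(E)}\,|C_{\bfG(R_m)}(y)|.
\]
\end{lem}

\begin{proof}
Put $y_i=y^{2i-1}+c_1y^{2i-3}+\dots+c_{i-1}y$ for $1\le i\le n$. This is the
coefficient of $z^{N-2i}$ in the adjugate of $z-y$, so the $i$th component of
$d\chi_y$ is $x\mapsto-\tr(y_ix)$. Let $\iota:R^n\to\g(R)$ send the $i$th basis
vector to $-y_i$. We obtain a complex
\[
0\to R^n\xrightarrow{\ \iota\ }\g(R)\xrightarrow{\ \ad y\ }\g(R)
\xrightarrow{\ d\chi_y\ }\fc(R)\to0 .
\]
With respect to the trace form, $d\chi_y$ is the transpose of $\iota$ and
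$\ad y$ is skew-adjoint. Over the residue field of any $\fq\in X$ the matrix
$y$ is cyclic, so the $y_i$ form a basis of its centralizer in $\g$. The
complex is then exact at its first two terms, and by duality at the other two.
Hence the complex is exact over $X$, and its homology is finite.

Let $M$ be the cokernel of $\ad y$, let $H$ be the kernel of $M\to L_y$, and
let $Q=\fc(R)/L_y$. We have just seen that $H$ and $Q$ are finite. By Lemma
\ref{L:orbits}(ii), the first three terms of the complex are a free resolution
of $M$. Therefore $\Ext^2_R(M,R)$ is the cokernel of the transpose of $\iota$,
which is $Q$. The torsion-free module $L_y$ has projective dimension at most
$1$, so $\Ext^2_R(M,R)\cong\Ext^2_R(H,R)$. By local duality the last group has
the same order as $H$. Thus $|Q|=|H|$.

For large $m$ we have $H\cap\m^mM=0$, whence
\[
|\fc(R):\m^mL_y|=|Q|\,|L_y/\m^mL_y|=|H|\,|L_y/\m^mL_y|=|M/\m^mM|.
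\]
Now $M/\m^mM$ is the cokernel of $\ad y$ on the finite group $\g(R_m)$, so it
has the same order as the kernel. This gives the first equality.

For the second, consider the reduction maps $C_{\g(R_m)}(y)\to\g(\FF_q)$ and
$C_{\bfG(R_m)}(y)\to\bfG(\FF_q)$. The Cayley transform is a bijection between
their kernels. For large $m$ their images are, by compactness, the images of
$C_{\g(R)}(y)$ and $C_{\bfG(R)}(y)$. Let $J=E\cap\m\M_N(R)$. This is a
$*$-stable ideal in the radical of $E$, and it contains $\m E$. Put
$j=|J^-:\m E^-|=|\kappa(J^-):\Gamma_1(E)|$. By Lemma \ref{L:orbits}(ii), the
two images have orders
\[
|E^-:J^-|=\frac{q^n}{j}\quad\text{and}\quad
|C_{\bfG(R)}(y):\kappa(J^-)|=\frac{\nu(E)}{\epsilon j}.
\]
The second equality follows.
\end{proof}

For $e\ge0$, let $Y_e$ be the set of $y\in\g(R)$ with $\m^e\sub I(y)$ and
$\m^e\fc(R)\sub L_y$. It is $\bfG(R)$-stable, and by Nakayama's lemma it is a
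union of cosets of $\m^{e+1}\g(R)$. The sets $Y_e$ increase with $e$, and by
Lemma \ref{L:jac} their union is the set of regular elements.

\begin{lem}\label{L:hensel}
Let $y\in Y_e$ and $m>e$. Then $\chi$ maps $y+\m^m\g(R)$ onto
$\chi(y)+\m^mL_y$, and it carries the uniform measure on the first coset to the
uniform measure on the second.
\end{lem}

\begin{proof}
Let $j\ge m$, $y'\in y+\m^m\g(R)$ and $x\in\m^j\g(R)$. Taylor expansion gives
\[
\chi(y'+x)-\chi(y')-d\chi_y(x)\in\m^{j+m}\fc(R)\sub\m^{j+1}L_y .
\]
So $\chi$ maps $y'+\m^j\g(R)$ into $\chi(y')+\m^jL_y$. The induced map on the
cosets of the next level is a translate of the surjective linear map
$\m^j\g(R)/\m^{j+1}\g(R)\to\m^jL_y/\m^{j+1}L_y$. By induction on $j$, all
cosets of $\m^jL_y$ in $\chi(y)+\m^mL_y$ have preimages of the same measure.
These cosets form a basis of the topology, so the claim on measures follows.
The image is then dense and compact, which gives surjectivity.
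\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Fix $e$, and restrict the Haar measure of $\g(R)$ to $Y_e$. By Lemma
\ref{L:hensel}, the image of this measure under $\chi$ has a locally constant
density $\delta_e$. For any $m>e$ it is given by
\begin{equation}\label{e:density}
\delta_e(f)=\sum\frac{|\fc(R):\m^mL_y|}{|\g(R_m)|},
\end{equation}
where the sum is over the cosets $y+\m^m\g(R)$ with
$y\in Y_e\cap\chi^{-1}(f)$. A continuous density is unique, so this sum does
not depend on $m$.

The $\bfG(R)$-orbit of such a $y$ meets
$|\bfG(R_m):C_{\bfG(R_m)}(y)|$ cosets, and $L_y$ is constant on the orbit. By
Lemma \ref{L:jac}, for large $m$ these cosets together contribute
\[
w=\frac{|\bfG(R_m)|}{|\g(R_m)|}\cdot\frac{\epsilon q^n}{\nu(E)}
=\frac{|\bfG(\FF_q)|}{|\g(\FF_q)|}\cdot\frac{\epsilon q^n}{\nu(E)}
\]
to \eqref{e:density}. This positive number depends only on $f$. Orbits are
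compact, so two distinct orbits meet no common coset once $m$ is large. Hence
$Y_e\cap\chi^{-1}(f)$ contains at most $\delta_e(f)/w$ orbits. Taking $m$ large
enough for all of these finitely many orbits, we see that $\delta_e(f)$ is $w$
times their number.

By Lemma \ref{L:orbits}(i), $\delta_e(f)$ therefore increases to
$w|\Cl(E)|/\epsilon$ as $e\to\infty$. By Lemma \ref{L:generic}, the union of
the $Y_e$ has full measure. The theorem follows by monotone convergence.
\end{proof}

\section{Comparison of class groups}\label{sec:compare}

We now compare the two densities given by Theorem \ref{thm:mass}. Both have
integral $1$, so it is enough to prove an inequality between them. We may also
discard a set of measure zero.

\begin{lem}\label{L:sqfree}
Almost every element of $R$ is non-zero and squarefree.
\end{lem}

\begin{proof}
Fix $d\ge1$ and let $m\ge2d$. Put $l_j=j(j+1)/2$, so that $|R_j|=q^{l_j}$. The
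associated graded ring of $R$ is a domain. Hence for
$g\in\m^d\setminus\m^{d+1}$ the ideal $gR_m$ is isomorphic to $R_{m-d}$, and it
has at least $\frac12q^{l_{m-d}}$ generators. So there are at most
$2q^{l_m-l_{m-d}}\le2q^{dm}$ such ideals. The square of each has index
$q^{l_m-l_{m-2d}}=q^{2dm-d(2d-1)}$ in $R_m$. Thus the elements divisible by
$g^2$, for some $g\in\m^d\setminus\m^{d+1}$, lie in a set of measure at most
$2q^{d(2d-1)-dm}$. Now let $m\to\infty$, and take the union over $d$.
\end{proof}

Let $f\in\fc(R)$ be such that $f(0)$ is non-zero and squarefree, and write
$E=E_f$ and $E'=E'_f$. Assume for the moment that $f(0)\in\m$. Then
\[
S=R/(f(0))=E/zE
\]
is a reduced complete Gorenstein local ring of dimension one, on which the
involution acts trivially. Its total ring of fractions is a product
$K=K_1\times\dots\times K_r$ of local fields of odd residue characteristic, and
$X\cap\Spec S=\Spec K$. Restricting a Hermitian line bundle for $E$ to
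$\Spec K$ gives a non-degenerate symmetric form of rank one over $K$. This
defines a homomorphism
\[
\theta:\Cl(E)\to K^\times/K^{\times2},
\]
whose image we denote by $\Theta$. The target has order $4^r$.

To bound $\Theta$ we use the Weil index $\gamma$ of a non-degenerate character
of second degree on a locally compact abelian group. It is multiplicative on
direct products, and we need two further properties.
\begin{itemize}
\item[(W1)] If the character is trivial on a closed subgroup that is its own
annihilator for the associated bicharacter, then its index is $1$
\cite[Th\'eor\`eme 5]{Weil}.
\item[(W2)] Let $\psi$ be a non-trivial additive character of a local field of
characteristic not $2$, and write $\gamma(a)$ for the index of
$x\mapsto\psi(ax^2)$. Then $\gamma(1)\gamma(ab)\gamma(a)^{-1}\gamma(b)^{-1}$ is
the Hilbert symbol $(a,b)$ \cite[no.\ 28]{Weil}.
\end{itemize}

\begin{lem}\label{L:isotropic}
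We have $|\Theta|\le2^r$.
\end{lem}

\begin{proof}
Since $S$ is Gorenstein of dimension one, $K/S$ is an injective hull of the
residue field. So is the Pontryagin dual of the compact ring $S$. An
$S$-isomorphism from the former to the latter has the form
$x\mapsto(s\mapsto\psi(sx))$, for a character $\psi$ of $K/S$. Viewing $\psi$
as a character of $K$, we have
\begin{equation}\label{e:psi}
\{x\in K\mid\psi(xS)=1\}=S.
\end{equation}
In particular, $\psi$ is non-trivial on each $K_i$. For $a\in K^\times$, let
$\gamma(a)$ be the index of $x\mapsto\psi(ax^2)$ on $K$. It depends only on the
square class of $a$.

Let $(V,h)$ be a Hermitian line bundle for $E$, and put $M=V/zV$. The element
$z$ divides $f(0)$ in $E$, so it is not a zero divisor. By \eqref{e:dual} we
have $\Ext^1_E(V,E)=0$. Consequently
\[
\Hom_E(V,E)/z\Hom_E(V,E)\cong\Hom_E(V,S)=\Hom_S(M,S),
\]
and so $h$ induces a perfect symmetric form $M\times M\to S$. In particular,
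$M$ is torsion-free. As $M\otimes_SK\cong K$, we may regard $M$ as a compact
open $S$-submodule of $K$. The form is then $(x,x')\mapsto axx'$, where $a$
represents $\theta(V,h)$, and its perfectness says that
$M=\{x\in K\mid axM\sub S\}$.

By \eqref{e:psi}, the character $\psi(ax^2)$ is trivial on $M$, and $M$ is its
own annihilator for $\psi(2axx')$. So $\gamma(a)=1$ by (W1). Thus $\gamma$ is
identically $1$ on the subgroup $\Theta$. Applying (W2) to each $K_i$, we get
$\prod_i(a_i,b_i)=1$ for all $a,b\in\Theta$. This product of Hilbert symbols is
a non-degenerate pairing on a group of order $4^r$, and $\Theta$ is totally
isotropic for it. The bound follows.
\end{proof}

\begin{prop}\label{prop:ineq}
Suppose that $f(0)$ is non-zero and squarefree, and that $\Cl(E)$ and
$\Cl(E')$ are finite. Then
\[
\frac{|\Cl(E')|}{\nu(E')}\ge\frac{|\Cl(E)|}{\nu(E)}.
\]
\end{prop}

\begin{proof}
Line bundles on $X$ are trivial. So the line bundles on $X$ with a perfect
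symmetric form are classified by $R^\times/R^{\times2}$, which has order $2$,
and each has automorphism group $\{\pm1\}$. If $f(0)$ is a unit, then
$E'=E\times R$. In this case $|\Cl(E')|=2|\Cl(E)|$ and $\nu(E')=2\nu(E)$, and we
are done.

Now let $f(0)\in\m$. In $R[z]$ the ideals $(f(z^2))$ and $(z)$ have
intersection $(zf(z^2))$ and sum $(z,f(0))$. Hence $E'$ is the fibre product
$E\times_SR$ along two surjections. We apply Milnor patching
\cite[\S 2]{Milnor} over the affine open subsets of $X$. It shows that a
Hermitian line bundle for $E'$ is the same as a triple consisting of a
Hermitian line bundle for $E$, a line bundle on $X$ with a perfect symmetric
form, and an isometry between their restrictions to $\Spec K$. Every Hermitian
line bundle for $E$ has automorphism group $\Gamma(E)$, and a form of rank one
over $K$ has automorphism group $\{\pm1\}^r$. So we have an exact sequence
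\[
1\to\Gamma(E')\to\Gamma(E)\times\{\pm1\}\to\{\pm1\}^r\to\Cl(E')
\to\Cl(E)\times R^\times/R^{\times2}\to K^\times/K^{\times2}.
\]
The last map sends $((V,h),c)$ to $c\,\theta(V,h)=\theta(V,ch)$, so its image
is $\Theta$.

The projection $(E')^-\to E^-$ is bijective, and $(E')^-$ maps to zero in $R$.
Hence $\Gamma_1(E')$ maps onto $\Gamma_1(E)\times\{1\}$, and the index of
$\Gamma(E')$ in $\Gamma(E)\times\{\pm1\}$ is $2\nu(E)/\nu(E')$. The exact
sequence now gives
\[
|\Cl(E')|=\frac{2^r\,\nu(E')}{2\nu(E)}\cdot\frac{2|\Cl(E)|}{|\Theta|},
\]
and the result follows from Lemma \ref{L:isotropic}.
\end{proof}

\begin{cor}\label{cor:equal}
Let $A$ be a quotient ring of $R$. Then the measure $\mu_A$ on $\fc(A)$ is the
same for $\Sp_{2n}$ and for $\SO_{2n+1}$.
\end{cor}

\begin{proof}
As $\mu_A$ is the image of $\mu_R$ under $\fc(R)\to\fc(A)$, we may assume that
$A=R$. The factor $|\bfG(\FF_q)|/|\g(\FF_q)|$ is the same for both groups. By
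Theorem \ref{thm:mass}, Lemma \ref{L:sqfree} and Proposition \ref{prop:ineq},
the density for $\SO_{2n+1}$ is almost everywhere at least the density for
$\Sp_{2n}$. Both densities have integral $1$, so they agree almost everywhere.
\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:gl}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Let $W$ be the ring of Witt vectors of the residue field of $A$. By Cohen's
structure theorem there is a surjection $W[[a,b]]\to A$ that sends $a$ and $b$
to generators of the maximal ideal. Its kernel contains $p-g$ for some
$g\in(a,b)$. The ring $R=W[[a,b]]/(p-g)$ is regular of dimension two, because
$p-g\notin(p,a,b)^2$. So Corollary \ref{cor:equal} applies to $A$. Since
$|\mathfrak{sp}_{2n}(A)|=|\mathfrak{so}_{2n+1}(A)|$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:par}]
The ring $\Lambda$ is a quotient of $\FF_q[[a,b]]$, so by Corollary
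\ref{cor:equal} the measure $\mu_\Lambda$ is the same for both groups. The
function $\Phi$ and the numbers $|\g(\FF_q)|$, $|\CF(\FF_q)|$ and $|U|$ depend
neither on the choice of group nor on the order of the $n_i$. By Proposition
\ref{prop:cusp}, the same is true of $c(\bfP,\varphi)$ for every
$\varphi\in\fc(\FF_q)$.

The Cayley transform maps $\fu(\FF_q)$ bijectively onto $U$, and the nilpotent
elements of $\p(\FF_q)$ bijectively onto $P_\uni$. It preserves commutation of
matrices. Counting orbits by fixed points, we find that
\[
|U|\,k(U,P_\uni)=c(\bfP,Z^n)\quad\text{and}\quad
|U|\,k(U,\p(\FF_q))=\sum_{\varphi}c(\bfP,\varphi).
\]
This proves the first assertion.

For the second, work over an algebraically closed field of characteristic not
$2$, and let $\mathcal C=\{(x,y)\in\fu\times\p\mid[x,y]=0\}$. For $x\in\fu$,
the Cayley transform identifies a neighbourhood of $0$ in $C_\p(x)$ with a
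neighbourhood of $1$ in $C_\bfP(x)$. So these have the same dimension. Let
$\fu_d$ be the union of the $\bfP$-orbits of dimension $d$ in $\fu$. Then
\[
\dim\mathcal C=\dim\bfP+\max_d\,(\dim\fu_d-d),
\]
and the maximum is the modality. It remains to see that $\dim\mathcal C$ is
independent of the choices. Now $\mathcal C$ is defined over $\ZZ[1/2]$, and it
has $\sum_\varphi c(\bfP,\varphi)$ points over $\FF_q$. In odd characteristic,
these numbers determine $\dim\mathcal C$ by the Lang--Weil estimates. The
dimension in characteristic zero equals the dimension in all sufficiently large
characteristics, so that case follows too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First consider $\Sp_{2n}(q)$ and $\SO_{2n+1}(q)$. If $q$ is even, these groups
are isomorphic. If $q$ is odd, we apply Theorem \ref{thm:par} to Borel
subgroups, for which $P_\uni=U$.

In general, $U$ is unchanged up to isomorphism when we pass to the adjoint
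group. The adjoint group is a direct product of Weil restrictions of absolutely
simple groups, each defined over a finite extension of $\FF_q$. Duality
interchanges the factors of types $B_n$ and $C_n$, keeping their fields of
definition, and it preserves the isomorphism types of all other factors. The
number of conjugacy classes is multiplicative on direct products, so the
theorem follows from the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gl}]
The arguments of Sections \ref{sec:translation} and \ref{sec:mass} apply to
$\bfG=\GL_n$ for every $q$, since the assumption that $q$ is odd was needed
there only to handle forms and the Cayley transform. We list the changes. We
take $\g=\M_n$, on which the trace form is perfect, and $\chi(y)=\det(z-y)$. We
replace $\kappa(x)$ by $1+x$.

In Section \ref{sec:translation} we use complete flags. Then
$\Phi(f)=n!\,|\disc f|^{-1/2}$ if $f$ has $n$ distinct roots in $\fo$, and
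$\Phi(f)=0$ otherwise.

In Section \ref{sec:mass} we put $E=R[z]/(f)$ and $\epsilon=1$. We replace
$E^-$, $J^-$ and $\Gamma(E)$ by $E$, $J$ and $E^\times$, so that
$\nu(E)=|(E/\m E)^\times|$. The $y_i$ in Lemma \ref{L:jac} are now all $n$
coefficients of the adjugate of $z-y$, and they form a basis of $E$. Conjugacy
classes of regular matrices correspond to isomorphism classes of $E$-modules
that are free over $R$ and invertible over $X$. So $\Cl(E)$ is replaced by the
Picard group of the preimage of $X$ in $\Spec E$.

If $f\equiv z^n \bmod\m$, then $\nu(E)=q^{n-1}(q-1)$, and the density of
$\mu_R$ at $f$ is
\[
\frac{|\GL_n(q)|}{q^{n^2}}\cdot\frac{q}{q-1}\,h(f).
\]
We have $c(\bfP,z^n)=|\U_n(q)|\,k(\U_n(q))$ and
$|\GL_n(q)|=|\CF(\FF_q)|\,(q-1)^n\,|\U_n(q)|$. Also, $\mu_\Lambda$ is the image
of $\mu_R$ under $f\mapsto\tilde f$. Substituting in Proposition
\ref{prop:cusp} gives the formula.
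\end{proof}

\begin{rem}\label{R:sharp}
Two natural strengthenings of our results fail for odd $q$. First,
$k(U,P_\uni)$ cannot be replaced by $k(U)$ in Theorem \ref{thm:par}. For the
stabilizer of an isotropic plane, $U$ is abelian of order $q^3$ in $\Sp_4(q)$,
whereas in $\SO_5(q)$ it is a Heisenberg group with $q^2+q-1$ classes.

Second, Theorem \ref{thm:main} cannot be refined by character degree. Take
$n=3$. Clifford theory, applied to the unipotent radical of the stabilizer of
an isotropic line, shows that a Sylow $p$-subgroup of $\Sp_6(q)$ has
$(q-1)(q^2+q-1)$ irreducible characters of degree $q^3$. For $\SO_7(q)$ the
corresponding number is $(q-1)q^2$. Nevertheless, in both cases
\[
k(U)=(q-1)^4+8(q-1)^3+16(q-1)^2+9(q-1)+1.
\]
\end{rem}

\end{document}
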